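\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{The Erd\H os--Rogers exponent drops linearly below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{\ell,s}(n)$ be the largest order of a $K_\ell$-free induced subgraph guaranteed in every $K_s$-free graph on $n$ vertices. Brada\v c, Janzer and Sarkar proved that $f_{\ell,s}(n)\le n^{\ell/(2s-\ell)+o(1)}$. We give a new construction that improves this bound, and all other known upper bounds, by a power of $n$ whenever $\ell\ge12$ and $3\le s-\ell\le0.61(\ell-1)$. For $s=3\ell/2$ and large $\ell$, the exponent drops from $1/2-O(1/\ell)$ to about $0.457$. We deduce that the exponent of $f_{\ell,s}$ is $\frac12-\Theta\bigl(\frac{s-\ell-1}{s}\bigr)$, with absolute implied constants, for all $3\le\ell<s$.
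\end{abstract}

\section{Introduction}

Throughout, $3\le\ell<s$, and we write
\[
k=s-\ell,\qquad a(\ell,s)=\limsup_{n\to\infty}\frac{\log f_{\ell,s}(n)}{\log n}.
\]

\subsection*{Previous results}

Wolfovitz \cite{W} (for $\ell=3$) and Dudek, Retter and R\"odl \cite{DRR} proved that $a(\ell,\ell+1)=1/2$. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} determined $f_{\ell,\ell+1}$ up to a constant factor. Janzer and Sudakov \cite{JS} proved $a(\ell,\ell+2)\le\frac{2\ell-3}{4\ell-5}$.

For $3\le k\le\ell/2$ the best upper bound is due to Gowers and O.~Janzer \cite{GJ}. For $\ell\ge11$ and $3\le k\le\ell-4$ their theorem reads
\begin{equation}\label{eq:GJ}
a(\ell,s)\le\frac{(\ell-2)k(2\ell+k-1)+2k}{(2\ell-3)k(2\ell+k-1)-2\ell+4}.
\end{equation}
For $k>\ell/2$ the best upper bound is the main theorem of Brada\v c, Janzer and Sarkar \cite{BJS}, which builds on \cite{Br} and gives, for all $\ell<s$,
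\begin{equation}\label{eq:BJS}
a(\ell,s)\le\frac{\ell}{2s-\ell}.
\end{equation}

The right side of \eqref{eq:GJ} always exceeds $\frac12-\frac1{4\ell-6}$. So nothing better than $\frac12-O(1/\ell)$ was known anywhere in the range $s\le3\ell/2$. In the same range, the lower bounds of Sudakov \cite{Su1,Su2}, refined in \cite[Appendix A]{BJS}, leave room for an exponent $\frac12-\Theta(k/\ell)$.

\subsection*{New results}

For real $m\ge1$ let $\psi(m)=\sum_{i\ge1}\max(m-i,0)$. This is the piecewise linear interpolation of $m(m-1)/2$ between the integers, so
\begin{equation}\label{eq:psi}
\frac{m(m-1)}2\le\psi(m)\le\frac{m(m-1)}2+\frac18 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $2\le k\le\ell-1$ and $s=\ell+k$. Let $m\ge1$ be a real number with
\begin{equation}\label{eq:cond}
(s-1)m+\frac{\ell-1-k}{\ell-1}\,\psi(m)\le k(\ell-1),
\end{equation}
and put $g=\psi(m)/m$. Then
\[
a(\ell,s)\le\frac{\ell-1-g}{2\ell-2-g}\le\frac{2\ell-m-1}{4\ell-m-3}.
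\]
\end{theorem}

\begin{corollary}\label{cor:compare}
For a suitable $m$, the first bound of Theorem~\ref{thm:main} is strictly smaller than \eqref{eq:BJS} whenever $2\le k\le0.61(\ell-1)$. If also $\ell\ge12$ and $k\ge3$, it is strictly smaller than \eqref{eq:GJ} and $\frac{2\ell-3}{4\ell-5}$ as well. If $\ell\to\infty$ and $k/\ell\to x\in(0,1)$, then
\[
a(\ell,s)\le\frac{2-\mu}{4-\mu}+o(1),\qquad\text{where }\ \mu=\frac{2x}{1+x+\sqrt{1+4x-x^2}} .
\]
\end{corollary}

Here are some examples, rounded to three decimals.
\begin{center}
\begin{tabular}{c|c|c|c}
$(\ell,s)$ & previous best & Theorem~\ref{thm:main} & $m$\\ \hline
$(11,17)$ & $0.478$, by \eqref{eq:BJS} & $0.464$ & $3.6$\\
$(20,31)$ & $0.476$, by \eqref{eq:BJS} & $0.461$ & $6.5$\\
$(100,150)$ & $0.498$, by \eqref{eq:GJ} & $0.459$ & $31$\\
$(100,155)$ & $0.476$, by \eqref{eq:BJS} & $0.456$ & $33$
\end{tabular}
\end{center}

We do not improve \eqref{eq:BJS} when $s$ is large compared with $\ell$: for large $\ell$ the two bounds cross at $s\approx1.611\ell$. Together with Sudakov's lower bound, they determine the order of $\frac12-a(\ell,s)$ for all parameters.

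\begin{corollary}\label{cor:order}
For all $\ell\ge3$ and $k\ge2$,
\[
\frac1{36}\cdot\frac{k-1}{s}\le\frac12-a(\ell,s)\le\frac32\cdot\frac{k-1}{s}.
\]
If $k=o(\ell)$, the two constants can be replaced by $\frac18-o(1)$ and $\frac14+o(1)$.
\end{corollary}

Erd\H os asked whether $f_{\ell+1,s}(n)/f_{\ell,s}(n)\to\infty$ for all $s>\ell+1$. For large $\ell$ this was known when $k\in\{2,3\}$ (see \cite{GJ}) and when $s$ is sufficiently large in terms of $\ell$ \cite{BJS}. We obtain the next case.

\begin{corollary}\label{cor:erdos}
For every sufficiently large $\ell$, $f_{\ell+1,\ell+4}(n)/f_{\ell,\ell+4}(n)\to\infty$ as $n\to\infty$.
\end{corollary}

\subsection*{The method}

As in \cite{W,DRR,GJ,MSV}, we overlay many random $\ell$-partite graphs, one for each ``colour''. In those papers the $\ell$-partite graphs are complete. Ours are random blow-ups of a sparse template in which an edge can lie in many copies of $K_\ell$. There are three ingredients.
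\begin{enumerate}
\item Prescribed Euclidean inner products make the template rigid: any $d=\lceil m\rceil$ vertices of a clique determine the others. This idea goes back to Behrend \cite{Be}. Gowers and B.~Janzer \cite{GJb} used rigidity of this kind for a generalised Ruzsa--Szemer\'edi problem.
\item We sparsify the template by asking a random alternating bilinear map to vanish on every edge. (Such maps are a classical tool in group theory \cite{Ol}.) A rigid $K_\ell$ spans only $d$ dimensions, so it pays for only $\binom d2$ of its edges. A linearly independent configuration pays for all of them.
\item An edge of one colour that lies inside a part of another colour must satisfy an extra ordered bilinear condition. This forces all configurations other than the rigid cliques to be linearly independent. The condition is a variant of the one in Brada\v c's Ramsey construction \cite{Br}. We impose it over a very small field, so it costs only a factor $n^{o(1)}$ in density.
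\end{enumerate}

\section{Parameters and a covering inequality}

Fix $\ell,k,s,m,g$ as in Theorem~\ref{thm:main} and write $\psi=\psi(m)$. By \eqref{eq:cond},
\begin{equation}\label{eq:mbound}
m\le\frac{k(\ell-1)}{s-1}\le\frac{k\ell}s<k.
\end{equation}
Put $d=\lceil m\rceil\le k$, and for integers $j\ge0$ define
\[
w(j)=\sum_{0\le i<j}\min(i,m),\qquad \varphi(j)=jm-w(j),\qquad \eta=\frac{w(\ell)}{\ell-1}.
\]
The following facts are immediate from the definitions.
\begin{itemize}
\item $w(j)=\binom j2$ for $j\le d$, and $w(j)=(j-1)m-\psi$ for $j\ge d$. Also $w(2)=1$.
\item $\varphi$ is nondecreasing, and it is constant for $j\ge d$.
\item $1\le\eta=m-\psi/(\ell-1)$, and $w(j)\le(j-1)\eta$ for $1\le j\le\ell$.
\end{itemize}
Let $\theta=\eta/m=1-g/(\ell-1)$. The first bound in Theorem~\ref{thm:main} equals $\eta/(m+\eta)=\theta/(1+\theta)$, and the second follows from it by \eqref{eq:psi}. The bound \eqref{eq:BJS} equals $\theta_0/(1+\theta_0)$ with $\theta_0=\ell/(2k)$. If $\theta>\theta_0$, the theorem therefore follows from \eqref{eq:BJS}. So in proving it we may assume
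\begin{equation}\label{eq:theta}
\theta\le\frac{\ell}{2k}.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $\mathcal L$ be a family of subsets (``lines'') of an $s$-element set, each of size between $2$ and $\ell$, such that every pair of elements lies in exactly one line. Then
\[
\sum_{A\in\mathcal L}w(|A|)\ge(s-1)(m+\eta).
\]
\end{lemma}

\begin{proof}
Let $A_0$ be a largest line and let $b=|A_0|$.

\emph{Case 1: $b\ge k+1$.} Order the elements with $A_0$ first. For $v\in A$ let $r_A(v)$ be the number of elements of $A$ preceding $v$. Then $w(|A|)=\sum_{v\in A}\min(r_A(v),m)$.

Let $v$ be the $i$th element outside $A_0$. The numbers $r_A(v)$, over lines $A\ni v$, sum to $b+i-1$. At least $b$ of them are positive, since the lines joining $v$ to the elements of $A_0$ are distinct. If none exceeds $m$, then $\sum_{A\ni v}\min(r_A(v),m)=b-1+i$. Otherwise this sum is at least $b-1+m$. In both cases it is at least $b-1+\min(i,m)$. Hence
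\[
\sum_{A}w(|A|)\ge w(b)+(s-b)(b-1)+w(s-b+1)=\binom s2-\sigma(b)-\sigma(s+1-b),
\]
where $\sigma(j)=\binom j2-w(j)=\sum_{0\le i<j}\max(i-m,0)$ is convex.

The last expression is concave in $b$ and takes the same value at $b=k+1$ and $b=\ell$. So it is at least its value at $b=\ell$, namely $(\ell-1)\eta+k(\ell-1)+km-\psi$. Subtracting $(s-1)(m+\eta)$ from this value leaves
\[
k(\ell-1)-(s-1)m-\psi+\frac{k\psi}{\ell-1},
\]
which is nonnegative by \eqref{eq:cond}.

\emph{Case 2: $b\le k$.} The ratio $w(j)/\binom j2$ is nonincreasing, because $\min(i,m)/i$ is. Hence
\[
\sum_Aw(|A|)\ge\binom s2\frac{w(k)}{\binom k2}=(s-1)m\cdot\frac sk\Bigl(1-\frac g{k-1}\Bigr).
\]
It suffices to show that $\frac sk(1-\frac g{k-1})\ge1+\theta$.

Suppose $s\ge4k$. Since $\psi(m)/m$ is nondecreasing and $m\le k$, we have $g\le(k-1)/2$. So the left side is at least $2\ge1+\theta$.

Suppose $s<4k$. By \eqref{eq:psi} and \eqref{eq:mbound},
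\[
g\le\frac{m-1}2+\frac18\le\frac{k\ell-s}{2s}+\frac k{2s}=\frac{\ell(k-1)}{2s}.
\]
So the left side is at least $\frac sk(1-\frac\ell{2s})=1+\frac\ell{2k}$, and \eqref{eq:theta} finishes the proof.
\end{proof}

\section{The template}

Let $p$ be a large prime and put
\[
q=p^p,\qquad t=\lfloor mp\rfloor,\qquad V=\F_p^t,\qquad N=|V|=q^{m+o(1)}.
\]
In Sections 3--5, asymptotic notation refers to $p\to\infty$ with $\ell,s,m$ (and later $\delta$) fixed, and is uniform in all other data. Note that $p^{O(1)}$ and $e^{O(t)}$ are both $q^{o(1)}$.

Identify $V$ with $\{0,\dots,p-1\}^t\subset\mathbb Z^t$. For $x,y\in V$, let $x\cdot y$ be the dot product in $\mathbb Z$, and let $\langle x,y\rangle\in\F_p$ be its residue. For $c\in[\ell]$ let $\lambda_c=(1,c,\dots,c^{d-1})^{\mathsf T}$. Any $d$ of these vectors are linearly independent, both over $\mathbb R$ and over $\F_p$.

Consider the $t\times d$ matrices $\Phi$ with integer entries in $[0,p/(d\ell^{d-1}))$. There are $N^de^{-O(t)}$ of them, and each satisfies $\Phi\lambda_c\in\{0,\dots,p-1\}^t$ for all $c$. The integer matrix $\Phi^{\mathsf T}\Phi$ takes only $p^{O(1)}$ values. So we can fix a matrix $Q$ such that the set $\mathcal A$ of those $\Phi$ with $\Phi^{\mathsf T}\Phi=Q$ satisfies
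\[
|\mathcal A|\ge N^dq^{-o(1)}.
\]

Let $B$ be an alternating bilinear map from $(\F_p^d\oplus V)\times(\F_p^d\oplus V)$ to $\F_p^{\,p}$, to be chosen in Lemma~\ref{lem:B}. The target space has $q$ elements.

A \emph{point} is an element $z=(c,x,y)$ of $Z=[\ell]\times V\times V$. We call $c$ its \emph{label} and put $\hat z=(\lambda_c,x)\in\F_p^d\oplus V$. The point is \emph{valid} if $x\cdot x=\lambda_c^{\mathsf T}Q\lambda_c$ and $\langle x,y\rangle=0$. An ordered pair of points $z=(c,x,y)$, $z'=(c',x',y')$ is
\begin{itemize}
\item \emph{weakly linked} if both points are valid, $c\ne c'$, $x\cdot x'=\lambda_c^{\mathsf T}Q\lambda_{c'}$ and $\langle x,y'\rangle=\langle x',y\rangle=0$;
\item \emph{linked} if it is weakly linked and $B(\hat z,\hat z')=0$;
\item \emph{separated} if $c=c'$ and $\langle x,y'\rangle=1$.
\end{itemize}
The first two relations are symmetric. A sequence $z_1,\dots,z_j$ of points is \emph{coherent} if at least two labels occur and $(z_a,z_b)$ is linked or separated for all $a<b$. We define \emph{weakly coherent} in the same way, with ``weakly linked'' in place of ``linked''. Weak coherence does not depend on $B$.

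\begin{lemma}\label{lem:dichotomy}
Let $z_a=(c_a,x_a,y_a)$, $a\in[j]$, be a weakly coherent sequence.
\begin{enumerate}
\item[(a)] If at most $d$ labels occur, then $\hat z_1,\dots,\hat z_j$ are linearly independent over $\F_p$.
\item[(b)] If more than $d$ labels occur, then $c_1,\dots,c_j$ are distinct, and $x_{d+1},\dots,x_j$ are determined by the labels and $x_1,\dots,x_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every term is weakly linked to some other term, so every term is valid.

(a) Suppose $\sum_a\alpha_a\hat z_a=0$ is a nontrivial relation, and let $b$ be the last index with $\alpha_b\ne0$. The distinct vectors $\lambda_c$ that occur are independent. So the first $d$ coordinates show that the $\alpha_a$ sum to zero over each label class. Now pair the relation $\sum_a\alpha_ax_a=0$ with $y_b$. This gives
\[
0=\sum_{a\le b}\alpha_a\langle x_a,y_b\rangle=\sum_{a<b,\ c_a=c_b}\alpha_a=-\alpha_b,
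\]
a contradiction.

(b) Take indices $a_0,\dots,a_d$ with distinct labels, and write $\lambda_{c_{a_0}}=\sum_{i=1}^d\beta_i\lambda_{c_{a_i}}$ over $\mathbb R$. All dot products among $x_{a_0},\dots,x_{a_d}$ are prescribed, so
\[
\Bigl\|x_{a_0}-\sum_i\beta_ix_{a_i}\Bigr\|^2
=\Bigl(\lambda_{c_{a_0}}-\sum_i\beta_i\lambda_{c_{a_i}}\Bigr)^{\mathsf T}Q\Bigl(\lambda_{c_{a_0}}-\sum_i\beta_i\lambda_{c_{a_i}}\Bigr)=0.
\]
Thus $x_{a_0}$ is determined by the labels and $x_{a_1},\dots,x_{a_d}$.

Suppose $a<b$ have the same label. Applying the above with $d$ terms that carry $d$ other labels gives $x_a=x_b$. Then $1=\langle x_a,y_b\rangle=\langle x_b,y_b\rangle=0$, a contradiction. So the labels are distinct, and the last assertion follows.
\end{proof}

For $\Phi\in\mathcal A$ let $U_\Phi=\{(\xi,\Phi\xi):\xi\in\F_p^d\}$, a $d$-dimensional subspace of $\F_p^d\oplus V$. Let $\mathcal P$ be the set of $\Phi\in\mathcal A$ such that $B$ vanishes on $U_\Phi\times U_\Phi$. For $J\subseteq[\ell]$, let $\Pi_J$ be the number of pairs $(\Phi,\Phi')\in\mathcal P^2$ with $\Phi\lambda_c=\Phi'\lambda_c$ for all $c\in J$.

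For $2\le j\le s$ and a nonconstant $\mathbf c\in[\ell]^j$, let $\tau(\mathbf c)$ be the probability that $j$ independent uniform points have label sequence $\mathbf c$ and form a coherent sequence. Let $e(\mathbf c)$ be the number of pairs $a<b$ with $c_a\ne c_b$.

\begin{lemma}\label{lem:B}
The map $B$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $|\mathcal P|\ge q^{\varphi(\ell)-o(1)}$.
\item[(ii)] $\Pi_J\le q^{2\varphi(\ell)-\varphi(|J|)+o(1)}$ for all $J\subseteq[\ell]$.
\item[(iii)] $\tau(\mathbf c)\le q^{-e(\mathbf c)+o(1)}$ if $\mathbf c$ contains at most $d$ different labels.
\item[(iv)] $\tau(\mathbf c)\le q^{-w(j)+o(1)}$ if $\mathbf c$ consists of $j>d$ distinct labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ uniformly at random. If $v_1,\dots,v_j$ are linearly independent, then the values $B(v_a,v_b)$ with $a<b$ are independent and uniform. We first check the four bounds in expectation.

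For (i), $\E|\mathcal P|=|\mathcal A|q^{-\binom d2}\ge q^{\varphi(d)-o(1)}$, and $\varphi(d)=\varphi(\ell)$.

For (ii), consider the pairs $(\Phi,\Phi')\in\mathcal A^2$ for which the kernel of $\Phi-\Phi'$ over $\F_p$ has dimension $i$. There are at most $p^{d^2}N^{2d-i}$ of them, and each has $\dim(U_\Phi\cap U_{\Phi'})=i$. Extend a basis of the intersection to bases of the two spaces. This shows that both matrices lie in $\mathcal P$ with probability $q^{-2\binom d2+\binom i2}$. So these pairs contribute at most $q^{2\varphi(d)-\varphi(i)+o(1)}$ to $\E\Pi_J$. Only values $i\ge\min(|J|,d)$ can contribute, and for them $\varphi(i)\ge\varphi(|J|)$.

For (iii), Lemma~\ref{lem:dichotomy}(a) shows that each weakly coherent sequence with labels $\mathbf c$ is coherent with probability $q^{-e(\mathbf c)}$.

For (iv), Lemma~\ref{lem:dichotomy}(b) shows that a random sequence is weakly coherent with labels $\mathbf c$ with probability at most $N^{-(j-d)}$. In such a sequence $\hat z_1,\dots,\hat z_d$ are independent, since their labels are distinct. Hence $\E\tau(\mathbf c)\le N^{-(j-d)}q^{-\binom d2}=q^{-w(j)+o(1)}$.

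Since $\Pi_\emptyset=|\mathcal P|^2$, the Paley--Zygmund inequality shows that $|\mathcal P|\ge\frac12\E|\mathcal P|$ with probability at least some $\varepsilon=q^{-o(1)}$. By Markov's inequality, each of the $O(1)$ variables $\Pi_J$ and $\tau(\mathbf c)$ exceeds $p/\varepsilon$ times its mean with probability at most $\varepsilon/p$. So all four bounds hold together with positive probability.
\end{proof}

Fix such a map $B$ from now on.

\begin{lemma}\label{lem:tail}
Let $T$ be a set with $|T|\ge q^\eta$. Let $\mathcal F$ be a family of at least $\rho|T|^\ell$ ordered $\ell$-tuples of distinct elements of $T$, where $\rho>0$. Let $z:T\to Z$ be a uniformly random map. The probability that no tuple of $\mathcal F$ is mapped to pairwise linked points is at most $\exp(-\rho^4q^{-o(1)}|T|)$.
\end{lemma}

\begin{proof}
Call $(u_1,\dots,u_\ell)\in\mathcal F$ \emph{good} if there is $\Phi\in\mathcal P$ such that, for every $c$, we have $z(u_c)=(c,\Phi\lambda_c,y_c)$ with $y_c$ orthogonal modulo $p$ to all columns of $\Phi$. The images of a good tuple are pairwise linked, and they determine $\Phi$. Let $X$ be the number of good tuples. By Lemma~\ref{lem:B}(i),
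\[
\E X\ge\rho|T|^\ell\,|\mathcal P|\,(\ell Np^d)^{-\ell}\ge\rho|T|^\ell q^{-w(\ell)-o(1)}.
\]

Let $Y$ count the ordered pairs of good tuples, possibly equal, that share an element. A shared element has the same position in both tuples, namely its label. If the set of shared positions is $J$, then both tuples are good with probability at most $\Pi_JN^{-(2\ell-|J|)}$. By Lemma~\ref{lem:B}(ii), and since $q^{w(j)}\le q^{(j-1)\eta}\le|T|^{j-1}$,
\[
\E Y\le\sum_{j=1}^\ell|T|^{2\ell-j}q^{-2w(\ell)+w(j)+o(1)}\le|T|^{2\ell-1}q^{-2w(\ell)+o(1)}.
\]

Let $M$ be the largest number of pairwise disjoint good tuples. Tur\'an's theorem, applied to the intersection graph of the good tuples, gives $X^2\le MY$. By Cauchy--Schwarz,
\[
\E M\ge(\E X)^2/\E Y\ge\rho^2q^{-o(1)}|T|.
\]
Changing one value of $z$ changes $M$ by at most $1$. So the bounded differences inequality \cite{McD} gives $\PP(M=0)\le\exp(-2(\E M)^2/|T|)$.
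\end{proof}

\section{The graph}

Fix $0<\delta<1/5$ and put
\[
n=\lfloor q^{m+\eta-\delta}\rfloor,\quad C=\lceil q^{\delta}\rceil,\quad L=\lceil q^{\delta^2}\rceil,\quad D=\Bigl\lceil\frac{5(m+\eta)}\delta\Bigr\rceil,\quad h=\lceil2CL^{2D}q^\eta\rceil .
\]
Note that $D$ is a constant. The elements of $[C]$ are called \emph{colours}.

Two independent uniform $L$-subsets of $[C]$ share at least $D$ elements with probability at most $(L^2/C)^D\le q^{-\delta D/2}=o(n^{-2})$. So we can fix \emph{lists} $\Lambda(v)\subseteq[C]$, for $v\in[n]$, such that
\[
|\Lambda(v)|=L,\qquad|\Lambda(u)\cap\Lambda(v)|\le D\quad\text{for }u\ne v.
\]

For every $v\in[n]$ and $\kappa\in[C]$, choose a point $z_\kappa(v)\in Z$ uniformly and independently. This is the only randomness from now on. Define a graph $G$ on $[n]$ as follows.
\begin{quote}
Vertices $u<v$ are adjacent if $(z_\kappa(u),z_\kappa(v))$ is linked for one colour $\kappa\in\Lambda(u)\cap\Lambda(v)$, and is separated for every other colour in $\Lambda(u)\cap\Lambda(v)$.
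\end{quote}
In particular, adjacent vertices have different labels in exactly one of their common colours.

\begin{lemma}\label{lem:few}
The expected number of copies of $K_s$ in $G$ is $o(n)$.
\end{lemma}

\begin{proof}
Fix an $s$-set $W\subseteq[n]$, and let $W_\kappa=\{v\in W:\kappa\in\Lambda(v)\}$. At most $D\binom s2$ colours have $|W_\kappa|\ge2$. For each of them, specify the sequence $\mathbf c_\kappa$ of labels of the points $z_\kappa(v)$, $v\in W_\kappa$, in increasing order of $v$. There are $O(1)$ specifications. Fix one, and call $\kappa$ \emph{active} if $\mathbf c_\kappa$ is nonconstant.

If $W$ is a clique with these labels, then $(z_\kappa(v))_{v\in W_\kappa}$ is coherent for every active $\kappa$. Different colours are independent, so this event has probability at most $\prod_{\kappa\text{ active}}\tau(\mathbf c_\kappa)$.

We may assume that the event is nonempty. Form a family $\mathcal L$ of lines on $W$ as follows.
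\begin{itemize}
\item An active colour with at most $d$ labels contributes, as lines of size two, the $e(\mathbf c_\kappa)$ pairs in $W_\kappa$ that have different labels.
\item An active colour with more than $d$ labels contributes the single line $W_\kappa$. By Lemma~\ref{lem:dichotomy}(b) its labels are all distinct, so $|W_\kappa|\le\ell$.
\end{itemize}
Every pair in $W$ has different labels in exactly one common colour, so it lies in exactly one line. By Lemma~\ref{lem:B}(iii) and (iv), the identity $w(2)=1$, and Lemma~\ref{lem:lines},
\[
\prod_{\kappa\text{ active}}\tau(\mathbf c_\kappa)\le q^{-\sum_{A\in\mathcal L}w(|A|)+o(1)}\le q^{-(s-1)(m+\eta)+o(1)}.
\]
Summing over all specifications and all $W$ gives at most $n\cdot q^{-(s-1)\delta+o(1)}=o(n)$.
\end{proof}

\section{Every large set contains a copy of $K_\ell$}

We first show that the separation conditions hold often inside every large set of vertices. For a set $I$ of colours, let $\Omega=V^I$. For $x,y\in\Omega$, write $x\to y$ if $\langle x_\kappa,y_\kappa\rangle=1$ for all $\kappa\in I$. Put $r=p^{D+2}$. The next proof adapts the counting argument of Alon and R\"odl \cite{AR}.

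\begin{lemma}\label{lem:arrows}
Let $1\le|I|\le D$, and let $x^1,\dots,x^r,y^1,\dots,y^r$ be independent uniform elements of $\Omega$. The probability that there are no $i,j$ with $x^i\to y^j$ is at most $q^{-(m-o(1))r}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform measure on $\Omega$, and let $\beta=p^{-|I|}$. For nonempty $A\subseteq\Omega$, let $F_A(y)$ be the proportion of $x\in A$ with $x\to y$. Put $A^*=\{y:F_A(y)<\beta/2\}$ and $\emptyset^*=\emptyset$.

If $\chi$ is a nontrivial additive character of $\F_p$, then
\[
F_A(y)-\beta=\beta\sum_{0\ne\xi\in\F_p^I}\ \E_{x\in A}\,\chi\Bigl(\sum_{\kappa\in I}\xi_\kappa\bigl(\langle x_\kappa,y_\kappa\rangle-1\bigr)\Bigr).
\]
For fixed $\xi\ne0$, the mean over $y$ of the squared modulus of the inner average equals the probability that two independent uniform elements of $A$ agree on the support of $\xi$. This probability is at most $1/(N\nu(A))$. By the triangle inequality in $L^2(\nu)$, we get $\|F_A-\beta\|_2^2\le1/(N\nu(A))$. Chebyshev's inequality now gives
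\begin{equation}\label{eq:star}
\nu(A)\,\nu(A^*)\le\alpha:=\frac4{\beta^2N}=q^{-m+o(1)}.
\end{equation}

Let $A_j$ be the set of $x$ such that $x\to y^i$ fails for every $i\le j$, with $A_0=\Omega$. The probability in the lemma is $\E\,\nu(A_r)^r$. Whenever $y^j\notin A_{j-1}^*$, we have $|A_j|\le(1-\beta/2)|A_{j-1}|$. So if $A_r\ne\emptyset$, this happens for at most $r_0$ indices $j$, where
\[
r_0=2\beta^{-1}\log|\Omega|=O(p^{D+1}\log p)=o(r).
\]
Consequently
\[
\nu(A_r)^r\le\sum_{J\subseteq[r],\ |J|\le r_0}\ \prod_{j\notin J}\nu(A_{j-1})\,\mathbf 1[y^j\in A^*_{j-1}].
\]
By \eqref{eq:star}, the $j$th factor has conditional expectation at most $\alpha$ given $y^1,\dots,y^{j-1}$. Hence $\E\,\nu(A_r)^r\le2^r\alpha^{r-r_0}=q^{-(m-o(1))r}$.
\end{proof}

For $I\subseteq[C]$, let $H_I$ be the graph on $[n]$ in which $u<v$ are adjacent if $(z_\kappa(u),z_\kappa(v))$ is separated for every $\kappa\in I$. Thus $H_\emptyset$ is complete. Put
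\[
R=pr,\qquad\gamma=\tfrac14\ell^{-2D}R^{-2},\qquad\rho=\gamma^{\ell^2}=q^{-o(1)}.
\]
Let $\mathcal D_I$ be the event that every $T\subseteq[n]$ with $|T|\ge q^\eta$ contains at least $\rho|T|^\ell$ ordered $\ell$-tuples that form cliques in $H_I$. This event depends only on the maps $z_\kappa$ with $\kappa\in I$.

\begin{lemma}\label{lem:dense}
With probability $1-o(1)$, the event $\mathcal D_I$ holds for every $I\subseteq[C]$ with $|I|\le D$.
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. Let $x(v),y(v)\in V^I$ collect the second and third components of the points $z_\kappa(v)$, $\kappa\in I$. Let $H'_I$ be the graph in which $u<v$ are adjacent if $x(u)\to y(v)$.

Split a fixed $R$-subset of $[n]$ into $p$ consecutive blocks of size $r$. If the subset is independent in $H'_I$, then for each $j<p$ there is no arrow from the $x$'s of block $j$ to the $y$'s of block $j+1$. These $p-1$ events involve disjoint sets of independent variables. So by Lemma~\ref{lem:arrows}, the subset is independent with probability at most $q^{-(m-o(1))R}$.

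There are only $q^{O(1)}=q^{o(R)}$ choices of $I$. By Markov's inequality, with probability $1-o(1)$ every $H'_I$ has at most
\[
q^{(\eta-\delta+o(1))R}/R!
\]
independent $R$-sets. Assume that this holds.

Let $|T'|\ge q^{\eta-2\delta/3}$. If $H'_I[T']$ had at most $R^{-2}\binom{|T'|}2$ edges, then at least half of the $R$-subsets of $T'$ would be independent. That would give at least $(|T'|/4)^R/R!$ independent $R$-sets, which is too many.

Now let $|T|\ge q^{\eta-\delta/2}$. Some $T'\subseteq T$ with $|T'|\ge\ell^{-D}|T|$ has constant label in each colour of $I$. On $T'$ the graphs $H_I$ and $H'_I$ coincide. Hence $H_I[T]$ has at least $\gamma|T|^2$ edges. It follows that at least $\gamma|T|$ vertices of $T$ have at least $\gamma|T|$ neighbours in $T$.

Finally let $|T|\ge q^\eta$. Choose such a vertex, pass to its neighbourhood, and repeat. This is possible for $\ell$ steps, because $\gamma^\ell q^\eta\ge q^{\eta-\delta/2}$. There are at least $\gamma^j|T|$ choices at step $j$, so we obtain at least $\rho|T|^\ell$ ordered cliques.
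\end{proof}

The next lemma is deterministic. It lets us use one set of colours for linking and a disjoint set for separating; a similar splitting of colours appears in \cite{GJ}. A \emph{piece} is a triple $(\kappa,I,T)$, with $\kappa\in[C]$, $I\subseteq[C]\setminus\{\kappa\}$ and $T\subseteq[n]$, such that
\begin{itemize}
\item $|I|\le D$ and $|T|\ge q^\eta$;
\item $I\cup\{\kappa\}\subseteq\Lambda(v)$ for all $v\in T$;
\item each colour outside $I\cup\{\kappa\}$ lies in the lists of at most $|T|/L^2$ vertices of $T$.
\end{itemize}

\begin{lemma}\label{lem:pieces}
For every $S\subseteq[n]$ of size $h$, there are a set $\mathcal K\subseteq[C]$ and a family of pieces $(\kappa,I,T)$ with $T\subseteq S$ such that:
\begin{enumerate}
\item[(i)] each piece has $\kappa\in\mathcal K$ and $I\cap\mathcal K=\emptyset$;
\item[(ii)] pieces with the same $\kappa$ have disjoint sets $T$;
\item[(iii)] the sizes $|T|$ sum to at least $2^{-D-2}Lh$.
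\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa$, and let $T$ be a set of at least $L^{2D}q^\eta$ vertices whose lists contain $\kappa$. Start with $I=\emptyset$. While some colour outside $I\cup\{\kappa\}$ lies in more than $|T|/L^2$ of the lists, add it to $I$ and restrict $T$ to the vertices that have it. After $D$ steps we would have at least $q^\eta\ge2$ vertices with $D+1$ common colours, which is impossible. So the process stops earlier, and it stops at a piece.

For each $\kappa$, repeatedly remove such pieces from $\{v\in S:\kappa\in\Lambda(v)\}$ until fewer than $L^{2D}q^\eta$ vertices remain. The pieces obtained satisfy (ii), and their total size is at least $Lh-CL^{2D}q^\eta\ge Lh/2$.

If $\mathcal K$ is a uniformly random subset of $[C]$, each piece satisfies (i) with probability at least $2^{-D-1}$. So for some $\mathcal K$, the pieces satisfying (i) also satisfy (iii).
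\end{proof}

\begin{lemma}\label{lem:every}
With probability $1-o(1)$, every set of $h$ vertices of $G$ contains a copy of $K_\ell$.
\end{lemma}

\begin{proof}
Fix $S$ of size $h$, and take $\mathcal K$ and the pieces from Lemma~\ref{lem:pieces}. They depend only on $S$ and the lists. Condition on all the maps $z_{\kappa'}$ with $\kappa'\notin\mathcal K$. Suppose that $\mathcal D_I$ holds for all $I\subseteq[C]\setminus\mathcal K$ with $|I|\le D$.

For a piece $(\kappa,I,T)$, let $\mathcal F$ be the family of ordered $\ell$-cliques of $H_I[T]$ in which every two vertices $u,v$ satisfy $\Lambda(u)\cap\Lambda(v)=I\cup\{\kappa\}$. By (i), this family is fixed by the conditioning. Each vertex of $T$ shares a colour outside $I\cup\{\kappa\}$ with at most $L\cdot|T|/L^2$ vertices of $T$. Hence
\[
|\mathcal F|\ge(\rho-\ell^2/L)|T|^\ell\ge\rho|T|^\ell/2.
\]
If $z_\kappa$ maps a tuple of $\mathcal F$ to pairwise linked points, then that tuple is a clique of $G$.

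By (i) and (ii), the restrictions $z_\kappa|_T$ belonging to the different pieces are still uniform and mutually independent. By Lemma~\ref{lem:tail} and (iii), the conditional probability that $G[S]$ is $K_\ell$-free is at most
\[
\exp\bigl(-q^{-o(1)}Lh\bigr)=\exp\bigl(-q^{\delta^2-o(1)}h\bigr)=o(n^{-h}).
\]
So the probability that $G[S]$ is $K_\ell$-free and the conclusion of Lemma~\ref{lem:dense} holds is $o(n^{-h})$. A union bound over $S$, together with Lemma~\ref{lem:dense}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:few} and~\ref{lem:every}, for every large prime $p$ there is an outcome in which $G$ has at most $n/2$ copies of $K_s$ and every $h$-set contains a $K_\ell$. Delete one vertex from each $K_s$. Taking induced subgraphs of the remaining graph shows that $f_{\ell,s}(n')<h$ for all $n'\le n/2$.

Given a large $n'$, take the least prime $p$ for which $n/2\ge n'$. The ratio of consecutive primes tends to $1$, so $n'=q^{m+\eta-\delta-o(1)}$. Also $h=q^{\eta+\delta+2D\delta^2+o(1)}$. Therefore
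\[
a(\ell,s)\le\frac{\eta+\delta+2D\delta^2}{m+\eta-\delta}.
\]
As $\delta\to0$ we have $D\delta^2\to0$, so $a(\ell,s)\le\eta/(m+\eta)$.
\end{proof}

\section{Proofs of the corollaries}

Call $m\ge1$ \emph{admissible} if it satisfies \eqref{eq:cond}. The value $m=1$ is admissible, since $(k-1)(\ell-2)\ge1$. The first bound of Theorem~\ref{thm:main} is nonincreasing in $m$. So each comparison below also holds for the largest admissible $m$.

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
Put $x=k/(\ell-1)$ and $P(u)=(1+x)u+\frac12(1-x)u^2-x$. This function is increasing for $u\ge0$, and $\mu$ is its positive root. Since $\psi(m)\le m^2/2$, the value $m=\max(1,\mu(\ell-1))$ is admissible. By \eqref{eq:psi} it gives
\[
\theta=1-\frac g{\ell-1}\le1-\frac\mu2+\frac1{2(\ell-1)}.
\]
This proves the asymptotic statement.

To beat \eqref{eq:BJS} we need $\theta<\frac\ell{2k}=\frac1{2x}+\frac1{2k}$. For this it suffices that $\mu>2-1/x$, which is clear when $x\le1/2$. For $1/2\le x\le0.61$ we use
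\[
2x^2P(2-1/x)=-2x^3+10x^2-7x+1.
\]
This cubic is convex on $[1/2,0.61]$, and its values at the endpoints are $-0.25$ and $-0.002962$. So it is negative throughout, and $\mu>2-1/x$.

Now let $\ell\ge12$ and $3\le k\le0.61(\ell-1)$, so that $k\le\ell-4$. Take $m=3k/(k+1)\in[2,3]$. Then $\psi(m)=3(k-1)/(k+1)$ and $g=1-1/k$. Condition \eqref{eq:cond} follows from $3k^2+3(k-1)\le k(k-2)(\ell-1)$. This holds because $\ell-1\ge11$ and $(8k-1)(k-3)\ge0$. Hence
\[
a(\ell,s)\le\frac{(\ell-2)k+1}{(2\ell-3)k+1}.
\]
Subtract this fraction from the right side of \eqref{eq:GJ} and clear denominators. The result is $(k-1)\bigl((3\ell-5)k-2\ell+4\bigr)$, which is positive. Finally, $\frac{2\ell-3}{4\ell-5}$ is the value of our bound at $g=1/2$, and $1-1/k>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
We begin with the lower bound on $\frac12-a(\ell,s)$. If $k\ge2\ell/3$, then \eqref{eq:BJS} gives $\frac12-a(\ell,s)\ge\frac1{14}$, which suffices. Otherwise $\ell\ge4$ and $k\le\ell-1$. Take
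\[
m=1+\frac{(k-1)(\ell-2)-1}{s-1+k/2}\in[1,k].
\]
By convexity, $\psi(m)\le(m-1)k/2$. So the left side of \eqref{eq:cond} is at most $s-1+(m-1)(s-1+k/2)=k(\ell-1)$. Theorem~\ref{thm:main} gives
\[
\frac12-a(\ell,s)\ge\frac{m-1}{8(\ell-1)}\ge\frac{(k-1)(\ell-3)}{8(\ell-1)(s+k/2)}.
\]
This is at least $\frac{k-1}{36s}$, and it equals $(\frac18-o(1))\frac{k-1}s$ when $k=o(\ell)$.

The upper bound is Sudakov's argument \cite{Su1}, which we recall. Put $b_j=1$ for $j\le0$, and $b_j=1+\frac1{\ell-1}\sum_{i=1}^{\ell-1}b_{j-i}$ for $j\ge1$. We claim that a $K_{\ell+j}$-free graph whose $K_\ell$-free sets have size at most $h$ has $n=O(h^{b_j})$ vertices.

This is trivial for $j\le0$. For $j\ge1$, the common neighbourhood of an $i$-clique is $K_{\ell+j-i}$-free. So by induction there are $O(nh^{(\ell-1)(b_j-1)})$ copies of $K_\ell$. Keep each vertex with probability $ch^{1-b_j}$, for a small constant $c>0$, and delete a vertex from each surviving copy. For some outcome this leaves a $K_\ell$-free set of size $\Omega(nh^{1-b_j})$, which proves the claim. Hence $a(\ell,s)\ge1/b_k$.

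For $1\le k\le\ell$ the recurrence gives $b_k=1+(1+\frac1{\ell-1})^{k-1}$. With $y=\frac{k-1}{\ell-1}\le1$, we obtain
\[
\frac12-a(\ell,s)\le\frac{b_k-2}4\le\frac{e^y-1}4\le\frac{y+y^2}4 .
\]
This is at most $\frac32\cdot\frac{k-1}s$, since $s\le3(\ell-1)$. It equals $(\frac14+o(1))\frac{k-1}s$ when $k=o(\ell)$. For $k>\ell$ the upper bound is trivial, because then $\frac32\cdot\frac{k-1}s\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erdos}]
It is proved in \cite[Appendix A]{BJS} that $f_{j,j+3}(n)=\Omega(n^{(23j-39)/(46j-45)})$ for every $j\ge3$. For $j=\ell+1$ this exponent is $\frac12-\frac{33}{92\ell+2}$. By Corollary~\ref{cor:order}, $a(\ell,\ell+4)\le\frac12-(\frac38-o(1))\frac1\ell$ as $\ell\to\infty$. Since $\frac38>\frac{33}{92}$, the result follows.
\end{proof}

\paragraph{A question.} Formally setting $m=k$ in Theorem~\ref{thm:main} gives the exponent $\frac{2\ell-k-1}{4\ell-k-3}$. This equals $1/2$ at $k=1$, the Janzer--Sudakov exponent at $k=2$, and the exponent \eqref{eq:BJS} at $k=\ell-1$ and $k=\ell$. Our proof reaches $m=(1-O(k/\ell))k$, and the loss comes only from the first moment bound in Lemma~\ref{lem:few}. Is $a(\ell,\ell+k)\le\frac{2\ell-k-1}{4\ell-k-3}$ for all $k\le\ell$?

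\end{document}
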